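\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newenvironment{Proof}{{\it Proof.}\quad}{\hfill{\bf q.e.d.}\par\medskip}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\longto}{\longrightarrow}
\newcommand{\Dp}{DM^{pol}}
\newcommand{\Da}{DM^{Ab}}
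\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\newcommand{\uHom}{\underline{\Hom}}

\begin{document}

\title{Weights and conservativity beyond Abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In characteristic zero, we extend weight conservativity of the $\ell$-adic
realization from motives of Abelian type to a larger category, whose objects
are not required to have finite dimensional stalks. This category contains
the motive of a projective family $X \to Y$ with smooth total space as soon as
$X \times_Y X$ is of Abelian type over some base below $Y$. Examples are the
universal families of complete intersections, singular members included.
\end{abstract}

\bigskip

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
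14F42 (14C15, 14C25, 14C30, 14F20).}

\tableofcontents

\section{Introduction}

This article extends Wildeshaus's theorem on \emph{weight conservativity}
\cite[Thm.~4.4]{W3} to motives whose stalks are not of Abelian type, and are not
known to be finite dimensional (Theorem~\ref{main}). \\

That theorem concerns the category $\Da_\Phi(Y)$ of motives of Abelian type which are
constructible with respect to a stratification $\Phi$ of a scheme $Y$. It says that
the weights avoided by such a motive can be read off the perverse cohomology of its
$\ell$-adic realization. The case of a point is in \cite{W1}. Other work treats
conservativity over finite fields \cite{An}, for relative $1$-motives \cite{PL}, and
for families with Tate fibres \cite{CDN}. Bondarko improved the abstract criteria
\cite{Bo4}, and Tubach constructed the Hodge realization \cite{T}, which was missing
in \cite{W3}. The geometric results just quoted all concern motives with stalks of
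Abelian type, which are finite dimensional \cite{Ki}. The recent results
\cite{O1,O2} supply new examples of such motives and new cycles on them, but do not
lead out of this class. \\

We define a category $\Dp(Y)$ of \emph{motives of polarized type}, and show that
the realization detects weights on it. It contains $\Da_\Phi(Y)$ for every $\Phi$
allowed in \cite[Thm.~4.4]{W3}. If $Y$ is of finite type over a field $k$ of
characteristic zero, then $\Dp(Y)$ also contains all of the following at once.
\begin{enumerate}
\item[(i)] Chow motives whose stalks and costalks are of Abelian type.
\item[(ii)] The motives $f_* \one_X$, for $X$ smooth and $f: X \to Y$ projective,
provided that for \emph{some} morphism $\pi: Y \to S$, the fibres of
$X \times_Y X \to S$ have motives of Abelian type. The morphism $\pi$ may depend on $f$.
\item[(iii)] When $Y$ is the space of sections of the square of a very ample line
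bundle on an \emph{arbitrary} smooth projective variety, the anti-invariant part of
the motive of the universal double cover.
\end{enumerate}

For $\pi = \id$, condition (ii) holds if the fibres of $f$ are of Abelian type.
For $S = \Spec k$, it is a condition on one total space only. It is then satisfied
by the universal hypersurface of any degree and dimension. Already for quintic
surfaces, the generic fibre is not of Abelian type \cite[Sect.~7]{D}. The stalks of
the motives in (iii) generate all geometric motives over $k$ (Remark~\ref{limit}). \\

There are two steps. Motives attached to different morphisms $\pi$ have to be put
into one category, although we know next to nothing about the Chow groups which link
them. In Section~\ref{s2}, this is done by means of Saito's polarizations.
Section~\ref{s3} finds a substitute for finite dimensionality of the fibres. The
motive of a fibre of $X \times_Y X \to S$ is an algebra under convolution. Nilpotence
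comes from the regular representation of this algebra, and semi-simplicity from
its trace form. Section~\ref{s4} treats double covers and smooth base change, and
Section~\ref{s5} contains the main result. \\

Several ideas are borrowed. The passage from Chow motives to the triangulated
category is the criterion of \cite{W3}, and our induction on supports is modelled on
\cite{W2}. Cycles on $X \times_Y X$ serve as morphisms since \cite{CH}. Voisin
\cite{V} exploited the fact that this space can have small Chow groups even when the
fibres do not. The use of positivity goes back to \cite{L}, and the deduction of
Lefschetz decompositions from semi-simplicity to \cite{Sm}. The transform of
Section~\ref{s4} is a variant of the Radon transform \cite{Br} and of middle
convolution \cite{Ka}. \\

One would like weight conservativity for \emph{all} constructible motives. We do not
prove this. It would imply both the conservativity conjecture \cite{Ay} and the
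equality of homological and numerical equivalence. \\

{\bf Conventions}: As in \cite{W3}, schemes are separated and of finite type over a
base $\BB$, itself of finite type over an excellent scheme of dimension at most two.
We fix a prime $\ell$ and a generic point $\Spec k$ of $\BB$, of characteristic zero.
The index $k$ denotes base change to this point. When $\BB = \Spec k$, we speak of
\emph{$k$-varieties}; they may be reducible.

Let $DM_c(Y)$ be the category of constructible Beilinson motives \cite{CD1}, with
rational coefficients (see Remark~\ref{coeff} for others). Let $CHM(Y)$ be the heart
of its weight structure. Put $P\tw{i} = P(i)[2i]$, and write $\BD$ for Verdier duality
over $k$. Let $R$ be the generic $\ell$-adic realization, with values in
$D^b_c(Y_k,\BQ_\ell)$. It commutes with the six operations \cite[Sect.~7.2]{CD2}.
Its $n$-th perverse cohomology is denoted by $\CH^n$. Let $I$ be the ideal of morphisms
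of Chow motives killed by $\CH^* = (\CH^n)_n$, and put $I(P) = I \cap \End(P)$.

For a variety $a: Z \to \Spec K$ over a field of characteristic zero, put
$h_c(Z) = a_!\one$. Let $\Da(K)$ be the thick sub-category generated by the
$h_c(A)\tw{i}$, for Abelian varieties $A$ over finite extensions of $K$. It is stable
under tensor product and duality. \\

We use the following known results.

(A)~\cite{H,Bo2} The functors $f^*, f_!$ preserve weights $\le 0$, and $f_*, f^!$
preserve weights $\ge 0$. Chow motives over a $k$-variety are the direct factors of sums
of motives $f_*\one_X\tw{i}$, with $X$ smooth and $f$ projective. If $M$ has weights
$\le 0$ and $N$ has weights $\ge 0$, then $\uHom(M,N)$ has weights $\ge 0$. Moreover,
any morphism $M \to N$ given over an open subset extends, since the obstruction lies in
$\Hom(i^*M,i^!N[1]) = 0$, where $i$ is the closed complement. By continuity, morphisms
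given over a generic fibre extend as well.

(B)~\cite[Sect.~6.2]{BBD} Over $\bar{k}$, the realization of a Chow motive is a direct sum
of shifts of simple perverse sheaves. The relative hard Lefschetz theorem holds.

(C)~A finite collection of varieties, motives and morphisms over $k$ descends to a
finitely generated subfield $k_0$. Every embedding $k_0 \subset \BC$ then gives a Hodge
realization, compatible with the six operations and with weights \cite{T}. Both
realizations factor through perverse Nori motives, on which they are faithful and exact.
Hence $I$ can be computed in the Hodge realization. In particular,
$\End(P)/I(P)$ has finite dimension over $\BQ$.

(D)~\cite[Sect.~5.2, Thm.~5.3.1]{S1}, \cite[Sect.~2.26, Thm.~3.21]{S2}
Polarizations of pure Hodge modules restrict to sub-modules and pull back under
smooth morphisms. On a module with strict support, they correspond to polarizations of
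the generic variation of Hodge structure. For a projective morphism with relatively
ample class $\eta$, they induce, by means of the powers of $\eta$, polarizations on the
primitive parts of the direct images. These statements involve signs depending only on
dimensions and degrees. We absorb them in the pairings.

(E)~Let $M$ be a dualizable motive over a smooth $k$-variety, and $i$ the immersion of
a smooth principal divisor. Then $i^!M \to i^*M$ is zero. Indeed, by purity it is
multiplication by the first Chern class of the trivial normal bundle.

\section{Polarized Chow motives}
\label{s2}

We begin with the abstract criterion to be applied.

\begin{Thm}[{\cite[Lemma~2.9, Thm.~2.10, Thm.~2.11]{W3}}] \label{abs}
Let $\mathcal{C}$ be a $\BQ$-linear triangulated category with a bounded weight
structure, whose heart is pseudo-Abelian and semi-primary. Let $\CH$ be a homological
functor mapping all morphisms to morphisms which are strict for its weight filtration.
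Suppose that $\CH^*$ kills the radical of the heart, but no non-zero object of the heart.
Then $\CH^*$ is conservative and detects weights, in the sense of
Theorem~\ref{main}~(a)--(d) below. Furthermore, for any $M$ and $n$, there is a weight
filtration $M_{\le n} \to M \to M_{\ge n+1}$ such that
$\CH^* M_{\le n} \to \CH^* M$ is injective.
\end{Thm}

For perverse $\ell$-adic cohomology, strictness holds on all of $DM_c(Y)$
\cite[Thm.~2.5.4~(II), Prop.~1.3.2~(II)]{Bo3}. We give the remaining conditions a name.

\begin{Def}
A Chow motive $P$ is \emph{tame} if $I(P)$ is nilpotent and $\End(P)/I(P)$ is
semi-simple.
\end{Def}

Direct factors of $P^{\oplus m}$ are tame if $P$ is. Let $\CP \subset CHM(Y)$ be a full
pseudo-Abelian sub-category consisting of tame objects. Then $\CP$ is semi-primary
with radical $I$. Idempotents and inverses lift modulo $I$, and $\CP/I$ is Abelian
semi-simple \cite[Lemma~2]{J}. The functor $\CH^*$ is faithful and exact on $\CP/I$,
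hence conservative on $\CP$.

There is no formal reason for the sum of two tame motives to be tame: a morphism between
them could be invertible in the realization without having a motivic inverse. The
following notion excludes this.

\begin{Def}
A Chow motive $P$ over $Y$ is \emph{polarized of degree $n$} if the following hold.
\begin{enumerate}
\item[(P1)] The ideal $I(P)$ is nilpotent.
\item[(P2)] $\CH^m P = 0$ for $m \ne n$.
\item[(P3)] There is an isomorphism $b: P_k \to \BD(P_k)\tw{-n}$, which descends to a
finitely generated subfield $k_0$, and induces a polarization of the $n$-th
cohomology of the Hodge realization, for every embedding $k_0 \subset \BC$.
\end{enumerate}
\end{Def}

In (P3), one may always enlarge $k_0$. If $P$ is polarized of degree $n$, then $P\tw{i}$
is polarized of degree $n-2i$.

\begin{Prop} \label{sum}
Finite direct sums of polarized motives, of arbitrary degrees, are tame. Their direct
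factors are again such sums.
\end{Prop}

\begin{Proof}
Suppose $I(P)^N = 0$ and $I(P')^N = 0$. A matrix entry of a product of $2N$ elements of
$I(P \oplus P')$ is a sum of compositions, each of which visits one of $P$, $P'$ at least
$N+1$ times. Hence $I(P \oplus P')^{2N} = 0$. So (P1) passes to sums, and a sum of
polarized motives of degree $n$ is polarized of degree $n$.

Let $P$ be polarized of degree $n$, and $\varphi \in \End(P)$ not in $I(P)$. By (A), the
endomorphism
\[
b^{-1} \circ \BD(\varphi_k)\tw{-n} \circ b
\]
of $P_k$ extends to some $\varphi^\dagger \in \End(P)$. Pass to a Hodge realization.
The morphism $\varphi$ is non-zero on the generic variation attached to some strict
support. There, $\varphi^\dagger$ is the adjoint of $\varphi$ for the Hodge metric.
Therefore $\varphi^\dagger \varphi$ is not nilpotent modulo $I(P)$. It follows that the
finite dimensional algebra $\End(P)/I(P)$ has zero radical. All morphisms between
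polarized motives of different degrees lie in $I$, so the first claim follows.

For the same reason, an idempotent of a sum $\bigoplus_n P_n$, with $P_n$ polarized of
degree $n$, is congruent modulo $I$ to a diagonal idempotent. The two have isomorphic
images. It remains to consider a direct factor $P'$ of a polarized $P$. It satisfies
(P1) and (P2). The restriction $b': P'_k \to \BD(P'_k)\tw{-n}$ of $b$ induces a
polarization, so $\CH^* b'$ is invertible. Source and target of $b'$ are direct factors
of $P_k$, which is tame since $\End(P) \to \End(P_k)$ is surjective. Thus $b'$ is
an isomorphism.
\end{Proof}

\begin{Def}
The category $\Dp(Y)$ of \emph{motives of polarized type} is the strictly full
triangulated sub-category of $DM_c(Y)$ generated by the polarized Chow motives.
For a field $K$ of characteristic zero, $\Dp(K)$ refers to $Y = \BB = \Spec K$.
\end{Def}

\begin{Thm} \label{struct}
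The sub-category $\Dp(Y)$ is thick and stable under Tate twists. Over a $k$-variety,
it is stable under $\BD$. The motivic weight structure restricts to it, and the heart
consists of the finite sums of polarized motives. The hypotheses of Theorem~\ref{abs}
hold for $\CH^*$ on $\Dp(Y)$.
\end{Thm}

\begin{Proof}
By Proposition~\ref{sum}, the sums of polarized motives form a pseudo-Abelian
sub-category of $CHM(Y)$. Such a sub-category is the heart of an induced bounded
weight structure on the triangulated category it generates, and the latter is
pseudo-Abelian \cite[Thm.~4.3.2~II, Lemma~5.2.1]{Bo1}. Stability under twists is clear,
and stability under $\BD$ follows from (P3). The objects of the heart are tame, which
gives the last assertion.
\end{Proof}

The next result shows that $\Dp(Y)$ contains every category generated by motives
$f_*\one_X\tw{i}$, $i \in \BZ$, to which Theorem~\ref{abs} applies.

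\begin{Prop} \label{lef}
Let $f: X \to Y$ be a projective morphism of $k$-varieties, with $X$ smooth. Then
$f_*\one_X$ belongs to $\Dp(Y)$ if and only if all finite sums of the motives
$f_*\one_X\tw{i}$ are tame.
\end{Prop}

\begin{Proof}
Necessity follows from Theorem~\ref{struct}. For the converse, we may take $X$ connected,
of dimension $d$. Put $P = f_*\one_X$, and let $\CP$ be the pseudo-Abelian category
generated by the $P\tw{i}$. It consists of tame objects. It is stable under $\BD$,
because $\BD(P) \cong P\tw{d}$.

A relatively ample class gives $\eta: P \to P\tw{1}$. For $j \ge 0$, choose, in the
semi-simple category $\CP/I$, a complement $P_j$ of
\[
\ker \eta^j + \bigl( \im \eta \cap \ker \eta^{j+1} \bigr)
\quad \text{in} \quad \ker \eta^{j+1} \subset P \; .
\]
Lift it to a direct factor of $P$ in $\CP$. By exactness of $\CH^*$ and relative hard
Lefschetz, $\CH^* P_j$ is isomorphic, as a graded object, to the primitive part of
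$\CH^{d-j} P$. As it is killed by $\eta^{j+1}$, it equals this primitive part. Hence
\[
(\eta^i) : \bigoplus_{0 \le i \le j} P_j\tw{-i} \longto P
\]
is invertible on $\CH^*$, and therefore invertible. By (D), the composition
\[
P_j \longto P \stackrel{\eta^j}{\longto} P\tw{j} \cong \BD(P)\tw{j-d}
\longto \BD(P_j)\tw{j-d}
\]
induces a polarization in every Hodge realization. It is a morphism in $\CP$,
invertible on $\CH^*$, hence an isomorphism. So $P_j$ is polarized of degree $d-j$.
\end{Proof}

\begin{Cor} \label{abfield}
For every field $K$ of characteristic zero, $\Da(K)$ is contained in $\Dp(K)$.
\end{Cor}

\begin{Proof}
Let $A$ be an Abelian variety over a finite extension of $K$, and $P$ a finite sum of
motives $h_c(A)\tw{i}$. By \cite{L}, $I(P)$ is the ideal of numerically trivial
endomorphisms. It is nilpotent since $P$ is finite dimensional \cite{Ki},
\cite[Thm.~9.2.2]{AK}, and the quotient is semi-simple \cite{J}. Apply
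Proposition~\ref{lef}.
\end{Proof}

\section{Relative motives and fibre squares}
\label{s3}

Fix a morphism $\pi: Y \to S$ of $k$-varieties, and a Chow motive $P$ over $Y$.

For $T \subset S$ closed, let $i: \pi^{-1}(T) \to Y$ be the immersion, and
$c: i^!P \to i^*P$ the canonical morphism. A morphism $a: i^*P \to i^!P$ gives an
endomorphism
\[
e(a): P \longto i_*i^*P \stackrel{a}{\longto} i_*i^!P \longto P \; .
\]
By localization, these are exactly the endomorphisms vanishing over $S - T$. We have
\begin{equation} \label{ee}
e(a)\,e(a') = e(a\,c\,a') \quad \text{and} \quad i^! e(a) = a\,c \; .
\end{equation}

Let $s$ be a point of $S$, with residue field $K$ and closure $T$. Restricting to the
fibre $\pi_s : Y_s \to \Spec K$, we get a morphism
\[
c_s : s^!P \longto s^*P
\]
from a motive of weights $\ge 0$ to a motive of weights $\le 0$. Put
\[
G_s = \pi_{s*}\uHom(s^*P,s^!P) \in DM_c(K) \; .
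\]
By (A), $G_s$ has weights $\ge 0$. Composition through $c_s$ makes it an associative
algebra, in general without unit. We obtain algebras
\[
A_s = \Hom(\one,G_s) = \Hom(s^*P,s^!P) \quad \text{and} \quad \Lambda_s = H^0(G_s) \; ,
\]
and a homomorphism $A_s \to \Lambda_s$. Here $H^*$ is $\ell$-adic cohomology over
$\bar{K}$. Thus $\Lambda_s$ is the finite dimensional space of morphisms
$R s^*P \to R s^!P$ over the geometric fibre. An element $\varphi$ of $\End(P)$ acts on
$G_s$ by composition with $s^!\varphi$, and $(\varphi x) \cdot x' = \varphi(x \cdot x')$.

\begin{Lem} \label{finite}
There are only finitely many $s \in S$ with $c_s \ne 0$.
\end{Lem}

\begin{Proof}
We may assume $P = f_*\one_X$, with $X$ smooth and $f$ projective. Put $q = \pi f$.
By generic smoothness and Noetherian induction, $S$ is a finite union of smooth
irreducible locally closed subsets $U$, such that $q^{-1}(U)$ is a finite union of
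locally closed sub-schemes which are smooth over $U$.

Let $s \in U$ be a point other than the generic one. Shrinking $S$ around $s$, we may
suppose that $U$ is closed, and that there is a function $t$ on $S$, vanishing at $s$, whose
restriction to $U$ is a smooth morphism to the affine line. The differential of $tq$
vanishes at no point of $q^{-1}(U)$. On a neighbourhood of $q^{-1}(U)$ in $X$, the equation
$tq = 0$ therefore defines a smooth principal divisor $\iota$, which contains the pre-image
of the closure of $s$. By base change, $c_s$ is the direct image of
$s^!\one_X \to s^*\one_X$. This morphism factors through the restriction of
$\iota^!\one \to \iota^*\one$, which is zero by (E).
\end{Proof}

\begin{Def}
We consider the following conditions on $P$ at $s$.
\begin{enumerate}
\item[(N$_s$)] There is an integer $N$ such that $a^N = 0$ for every $a \in A_s$ with
nilpotent image in $\Lambda_s$.
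\item[(R$_s$)] Let $\varphi \in \End(P)$. If $\varphi\lambda$ is not nilpotent for some
$\lambda \in \Lambda_s$, then $\varphi a$ is not nilpotent for some $a \in A_s$.
\end{enumerate}
\end{Def}

If $c_s = 0$, then all products vanish. Both conditions then hold, with $N = 2$.

\begin{Prop} \label{glue}
(a)~If {\rm (N$_s$)} holds for all $s$, then $I(P)$ is nilpotent. \\[0.1cm]
(b)~Assume {\rm (R$_s$)} for all $s$. Let $\varphi \in \End(P)$, and let $\CN$ be a shift
of a simple perverse sheaf on $Y_{\bar{k}}$. Suppose given $u: \CN \to RP$ and
$v: RP \to \CN$ over $\bar{k}$, with $v \circ R\varphi \circ u = \id$. Let $T \subset S$
be the closure of the image of the support of $\CN$. Then there is $\psi \in \End(P)$,
vanishing over $S - T$, such that $\varphi\psi$ is not nilpotent. \\[0.1cm]
(c)~If both conditions hold for all $s$, then $P$ is tame.
\end{Prop}

\begin{Proof}
(a)~By Lemma~\ref{finite}, one integer $N$ works for all $s$. Let $\varphi \in I(P)$ vanish
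outside a non-empty closed subset $T$ of $S$, and write $\varphi = e(a)$. Since
$RP$ is bounded and $\CH^*\varphi = 0$, the endomorphism $R\varphi$ is nilpotent. Let $s$ be
a generic point of $T$, and $a_s \in A_s$ the restriction of $a$. By (\ref{ee}),
\[
a_s^{m+1} = s^!(\varphi^m) \circ a_s \; .
\]
So $a_s$ is nilpotent in $\Lambda_s$, whence $a_s^N = 0$. By continuity and (\ref{ee}),
$\varphi^N$ vanishes outside a closed subset of $S$ of dimension less than $\dim T$.

Starting with $T = S$, we find that the $N^{\dim S + 1}$-th power of every element of $I(P)$
is zero. By the Nagata--Higman theorem, a $\BQ$-algebra which is nil of bounded index is
nilpotent.

(b)~Let $s$ be the generic point of $T$. Take the geometric fibre at the image in
$S_{\bar{k}}$ of the generic point of the support of $\CN$. On this fibre,
$s^!\CN = s^*\CN \ne 0$. Put $\lambda = s^!(u) \circ s^*(v) \in \Lambda_s$. Naturality of
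$c_s$ gives
\[
s^*(v) \circ Rc_s \circ s^!(R\varphi \circ u) = \id \; .
\]
Hence $\varphi\lambda$ is a non-zero idempotent of $\Lambda_s$. Choose $a_s \in A_s$ such
that $\varphi a_s$ is not nilpotent. By (A), it extends to $a: i^*P \to i^!P$ over
$\pi^{-1}(T)$. Put $\psi = e(a)$. As
$(\varphi a_s)^{m+1} = s^!(\varphi\psi)^m \circ \varphi a_s$, the endomorphism
$\varphi\psi$ is not nilpotent.

(c)~If $\varphi \notin I(P)$, then the decomposition theorem (B) provides $\CN$, $u$ and $v$
as in (b). So every nilpotent ideal of $\End(P)$ is contained in $I(P)$. By (a), this
applies to the pre-image of the radical of $\End(P)/I(P)$. This radical is therefore zero.
\end{Proof}

The central point is that both conditions follow from a hypothesis on the motive $G_s$
alone, without reference to its product.

\begin{Prop} \label{alg}
If $G_s$ belongs to $\Dp(K)$, then {\rm (N$_s$)} and {\rm (R$_s$)} hold.
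\end{Prop}

\begin{Proof}
Write $G = G_s$ and $\Lambda = \Lambda_s$. Theorems~\ref{abs} and \ref{struct} give a
weight filtration
\[
G_0 \longto G \longto G_{\ge 1} \longto G_0[1]
\]
in $\Dp(K)$ such that $H^*(G_0) \to H^*(G)$ is injective. As $G$ has weights $\ge 0$, the
motive $G_0$ lies in the heart. By orthogonality, every morphism from a Chow motive to $G$
lifts to $G_0$. In particular, the product lifts to
\[
\mu: G_0 \otimes G_0 \longto G_0 \; .
\]
This lift need not be associative, but it shows that $H^*(G_0)$ is a sub-algebra of the
associative algebra $H^*(G)$. Put $\Lambda_0 = H^0(G_0)$.

Let $a \in A_s$ be nilpotent in $\Lambda$. Lift it to $a_0: \one \to G_0$, and put
$L = \mu(a_0 \otimes \id) \in \End(G_0)$. On cohomology, $L$ is left multiplication by $a$,
hence nilpotent. So $L^r \in I(G_0)$ for $r = 1 + \dim H^*(G_0)$. If $I(G_0)^m = 0$, then
$L^{rm} = 0$. The element $a^{rm+1}$ is the image of $L^{rm} a_0$, so it vanishes. This proves
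(N$_s$).

Now fix $\varphi \in \End(P)$, and lift its action to $\varphi_0 \in \End(G_0)$. Define linear
forms on $\Lambda$ and on $\Lambda_0$ as traces of left multiplications:
\[
\tau(\lambda) = \Tr \bigl( \varphi\lambda \mid \Lambda \bigr) \; , \quad
\tau_0(\lambda) = \Tr \bigl( \varphi\lambda \mid \Lambda_0 \bigr) \; .
\]
The powers of an element of $\varphi\Lambda$ lie in $\varphi\Lambda$. Hence $\tau \ne 0$ if
and only if $\varphi\Lambda$ contains a non-nilpotent element. The same holds for $\tau_0$
and $\varphi\Lambda_0$. Assume $\tau \ne 0$.

We claim that $\tau_0 \ne 0$. The motive $G_{\ge 1}$ is a successive extension of motives
$Q[j]$, with $Q$ a Chow motive and $j \ge 1$. Descend these extensions, the weight filtration,
the product and the action of $\varphi$ to a finitely generated subfield of $K$. Its Galois
group acts on $\Lambda$ by algebra automorphisms commuting with $\varphi$. Thus $\tau$ is
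invariant. But $\Lambda/\Lambda_0$ embeds into $H^0(G_{\ge 1})$, whose Frobenius weights
are $\ge 1$. So $\Lambda/\Lambda_0$ has no non-zero invariant linear form, and
$\tau(\lambda) \ne 0$ for some $\lambda \in \Lambda_0$. Then $\varphi\lambda$ is not
nilpotent, which proves the claim.

Since $G_0$ is a sum of polarized motives, it has an endomorphism $p$ inducing the projection
onto $H^0$. Take the partial trace, in the second variable, of
\[
\mu \circ (\varphi_0 \otimes p) : G_0 \otimes G_0 \longto G_0 \; .
\]
This is a morphism of Chow motives $\theta: G_0 \to \one$, and $H^0(\theta) = \tau_0 \ne 0$.
The motive $G_0 \oplus \one$ is tame, so $\theta$ has a section $a_0$. Let $a \in A_s$ be the
image of $a_0$. Then $\tau_0(a) = 1$, and $\varphi a$ is not nilpotent. This proves (R$_s$).
\end{Proof}

\begin{Thm} \label{square}
Let $f: X \to Y$ be a projective morphism of $k$-varieties, with $X$ smooth. Assume that there
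is a morphism $\pi: Y \to S$ such that
\[
h_c \bigl( (X \times_Y X)_s \bigr) \in \Dp(\kappa(s)) \quad \text{for all } s \in S \; .
\]
This is the case if these motives are of Abelian type. Then $f_*\one_X \in \Dp(Y)$.
\end{Thm}

\begin{Proof}
We may take $X$ connected. Put $P = f_*\one_X$, and $m = \dim X - \dim \overline{\{s\}}$. By
proper base change, $s^*P = f_{s*}\one$. Since $\BD(P) \cong P\tw{\dim X}$, we have
$s^!P \cong \BD(s^*P)\tw{-m}$, where the dual is taken over $\kappa(s)$. The K\"unneth formula
gives
\[
G_s \cong \pi_{s*}\BD \bigl( s^*P \otimes s^*P \bigr)\tw{-m}
\cong \BD \, h_c \bigl( (X \times_Y X)_s \bigr)\tw{-m} \; .
\]
So $G_s \in \Dp(\kappa(s))$. Replacing $P$ by a finite sum of twists $P\tw{i}$ replaces $G_s$
by a finite sum of twists. By Propositions~\ref{alg} and \ref{glue}~(c), all such sums are
tame. Proposition~\ref{lef} concludes. For the case of Abelian type, use
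Corollary~\ref{abfield}.
\end{Proof}

Taking $\pi = \id$, we recover the motives considered in \cite{W3}. Part~(b) below is stated
over the general base $\BB$.

\begin{Thm} \label{abel}
(a)~Let $P$ be a Chow motive over a $k$-variety $Y$. Assume that for each $y \in Y$, either
$c_y = 0$, or both $y^*P$ and $y^!P$ belong to $\Da(\kappa(y))$. Then $P \in \Dp(Y)$. \\[0.1cm]
(b)~Let $\Phi$ be a good stratification of a scheme $Y$, whose strata are nilregular and have
their generic points over $\Spec k$. Then $\Da_\Phi(Y) \subset \Dp(Y)$.
\end{Thm}

\begin{Proof}
(a)~By Corollary~\ref{abfield} and Propositions~\ref{alg} and \ref{glue}, $P$ is tame. The
hypothesis passes to direct factors, so we may take $P$ indecomposable. Every endomorphism of
$P$ is then nilpotent or invertible.

Let $\CN$ be a shifted simple direct factor of $RP$ over $\bar{k}$, and $Z \subset Y$ the image
of its support. Proposition~\ref{glue}~(b), for $\varphi = \id$, gives an automorphism of $P$
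vanishing outside $Z$. So $P$ is supported on $Z$. As this holds for each $\CN$, the subset
$Z$ does not depend on $\CN$. Replace $Y$ by $Z$, with generic point $y$.

The Chow motive $V = y^*P$ is non-zero and $c_y = \id$, so $V$ is of Abelian type. By (A),
$\End(V)$ is a quotient of $\End(P)$. Hence $V$ is indecomposable, and therefore polarized, of
some degree $m$. All simple constituents of $\CH^*P$ dominate $Z$. So (P2) holds for $P$, with
$n = m + \dim Z$.

The restriction of $\BD(P)\tw{-n}$ to $y$ is $\BD(V)\tw{-m}$. Extend the isomorphism of (P3)
for $V$, and its inverse, to
\[
b: P \longto \BD(P)\tw{-n} \quad \text{and} \quad b': \BD(P)\tw{-n} \longto P \; .
\]
Then $b'b$ is not nilpotent, hence invertible. As $\BD(P)$ is indecomposable, $b$ is an
isomorphism.

Descend everything to a sufficiently large finitely generated field $k_0$, with model $Z_0$,
and embed $k_0$ into $\BC$. On the generic variation of Hodge structure, $b$ induces a flat
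non-degenerate pairing of variations. Each irreducible component of $Z_0(\BC)$ has a point
over the generic point of $Z_0$. At such a point, the pairing is a polarization, by (P3) for
$V$. By continuity it is a polarization of the variation, and (D) yields (P3) for $P$.

(b)~Let $P$ be an indecomposable object of the heart of $\Da_\Phi(Y)$. By
\cite[Thm.~3.10, Prop.~4.2]{W3}, the heart is semi-primary with radical $I$, so $P$ is tame.
In particular, (P1) holds, and $P_k$ is indecomposable. Conditions (P2) and (P3) involve only
$P_k$. So it suffices to check that $P_k$ satisfies the hypothesis of (a).

Let $i$ be the immersion of a stratum. Both $i^*P$ and $i^!P$ lie in the thick sub-category
generated by twists of motives of smooth proper families, whose geometric generic fibres are
disjoint unions of Abelian varieties (\cite[Cor.~4.10, Prop.~5.5]{W2}; see
\cite[proof of Prop.~4.2]{W3}). This settles the generic points of the stratum. Any other
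point $y$ of the stratum over $k$ lies, locally, on a smooth principal divisor of the reduced
stratum. Since $i^*P$ is dualizable, (E) shows that $c_y = 0$.
\end{Proof}

\section{Double covers and smooth base change}
\label{s4}

We now construct polarized motives without any hypothesis of Abelian type.

Let $V$ be a projective $k$-variety, $L$ a very ample line bundle on $V$, and $Y$ the affine
space of sections of $L^2$. Put
\[
X = \bigl\{ (\sigma,x,z) \; : \; \sigma \in Y, \ x \in V, \ z \in L_x, \ z^2 = \sigma(x) \bigr\} \; .
\]
The projection $f: X \to Y$ is projective. The projection $q: X \to V$ is smooth, of some
relative dimension $r$, because $X$ is a torsor under a vector bundle on the total space of
$L$. The involution $z \mapsto -z$ commutes with $f$ and $q$. For $M \in DM_c(V)$, let $\CT(M)$
be the direct factor of $f_*q^*M$ on which it acts by $-1$.

\begin{Thm} \label{double}
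The functor $\CT$ maps $\Dp(V)$ to $\Dp(Y)$. In particular, $\CT(\one_V)$ belongs to $\Dp(Y)$
whenever $V$ is smooth.
\end{Thm}

\begin{Proof}
Let $P$ be indecomposable and polarized of degree $n$. We show that $\CT(P)$ is polarized of
degree $n+r$. Let $X_0 \subset X$ be the divisor $z = 0$, and $X'$ its complement.

The class $\eta = c_1(q^*L)$ is relatively ample, and is the class of $X_0$. Its action on
$f_*q^*P$ factors through restriction to $X_0$, where the involution is trivial. So $\eta$ kills
$\CT(P)$. By relative hard Lefschetz, $\CH^*\CT(P)$ is concentrated in degree $n+r$, and is
primitive. The isomorphism $b$ for $P$ induces an isomorphism
$f_*q^*P \cong \BD(f_*q^*P)\tw{-n-r}$ commuting with the involution. By (D), its restriction to
$\CT(P)$ induces a polarization. This gives (P2) and (P3).

Put $W = X \times_Y X$, with projections $p_1$ and $p_2$. Proper base change gives
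\[
\End(f_*q^*P) = \Hom_W \bigl( p_1^*q^*P, \, p_2^!q^*P \bigr) \; .
\]
The group $\{\pm 1\}^2$ acts on $W$. The algebra $\End(\CT(P))$ is the isotypic part for the
character $\chi$ which is non-trivial on both factors. We compute it by the localization
sequences for the following three pieces of $W$.

The open piece over the complement of the diagonal in $V \times V$ is a torsor under a vector
bundle on the total space of a vector bundle, since $L^2$ separates points. By purity, both
coefficient objects are pulled back from the base. By homotopy invariance, the group acts
trivially on the morphisms between them, in all degrees. This piece does not contribute to the
$\chi$-part. Neither does the diagonal copy of $X_0$, which is fixed by the group. What remains
consists of two copies of $X'$, namely the diagonal and the graph of the involution, and these
are exchanged by $(-1,1)$. Therefore
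\[
\End(\CT(P)) \cong \End \bigl( q^*P|_{X'} \bigr)^+ \; ,
\]
where $+$ denotes the invariants of the involution. Up to a fixed non-zero scalar,
$\CT(\varphi)$ corresponds to $q^*\varphi|_{X'}$.

By homotopy invariance and (A), $\End(P) = \End(q^*P)$ surjects onto $\End(q^*P|_{X'})$. So
$\End(\CT(P))$ is a quotient of $\End(P)$, which is local with nilpotent radical. The displayed
isomorphism holds for $\ell$-adic sheaves too, by the same proof. As $X' \to V$ is surjective,
it shows that $R\CT(P) \ne 0$. Thus $I(\CT(P))$ is a proper ideal, hence nilpotent.

Finally, if $V$ is smooth, then $\one_V \in \Dp(V)$ by Theorem~\ref{abel}~(a).
\end{Proof}

The examples obtained so far can be transported to other bases.

\begin{Prop} \label{smooth}
Let $P$ be polarized over an irreducible $k$-variety $Y$. Assume that every non-zero direct
factor of $P$ has non-zero realization at the generic point. Then $g^*P \in \Dp(Y')$ for every
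smooth morphism $g: Y' \to Y$.
\end{Prop}

\begin{Proof}
We may take $g$ of constant relative dimension. Conditions (P2) and (P3) are preserved, up to
a shift of degree. By Proposition~\ref{glue}~(a), with $\pi = \id$, it suffices to prove
(N$_{y'}$) for $g^*P$ at every $y' \in Y'$.

By hypothesis, $\End(P)/I(P)$ acts faithfully on the generic stalk of the realization. For a
non-empty open $U \subset Y$, it follows from (A) that $I(P|_U)$ is the image of $I(P)$. Choose
$N$ with $I(P)^N = 0$.

Let $y \in Y$, with residue field $K$. For an extension $K'/K$, let $J_{K'}$ be the kernel of
\[
\Hom \bigl( (y^*P)_{K'}, (y^!P)_{K'} \bigr) \longto \Lambda_y \; .
\]
Extend an element of $J_K$ to a morphism $a$ over the closure of $y$. Then $\CH^*a$ vanishes
near $y$, so $e(a)|_U \in I(P|_U)$ for some neighbourhood $U$ of $y$. By (\ref{ee}), we get
$J_K^{N+1} = 0$.

If $K_1 = K(t_1,\ldots,t_m)$ is purely transcendental, then $J_K \to J_{K_1}$ is surjective, by
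homotopy invariance and (A). If $K_2/K_1$ is finite Galois, then $J_{K_1}$ is the ring of
invariants in $J_{K_2}$. Now a $\BQ$-algebra, not necessarily unital, is nilpotent if its
invariants under a finite group are nilpotent \cite{BI}. So $J_{K_2}$ is nilpotent. Finite base
change is faithful, hence $J_{K'}$ is nilpotent for every finitely generated $K'/K$.

Let $y' \in Y'$ lie over $y$. If $y'$ is a generic point of its fibre, then $c_{y'}$ is the base
change of $c_y$ to $K' = \kappa(y')$. Condition (N$_{y'}$) follows, because $J_{K'}$ is
nilpotent and $\Lambda_y$ has finite dimension. Otherwise, note that $P$ restricts to a
dualizable motive on a smooth dense open subset of the closure of $y$. Applying (E) on the
pre-image of this subset gives $c_{y'} = 0$.
\end{Proof}

\section{Realizations}
\label{s5}

The weights of $\CH^n M$ are understood as in \cite{W3}: they are defined by the weight
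filtration of the functor, and agree with Frobenius weights when $k$ is finitely generated.
We can now state the main result.

\begin{Thm} \label{main}
Let $Y$ be a scheme. The $\ell$-adic realization is conservative on $\Dp(Y)$, and detects
weights. That is, for $M \in \Dp(Y)$ and integers $\alpha \le \beta$, we have the following
equivalences, in which $n$ runs through $\BZ$. \\[0.1cm]
(a)~$M$ is a Chow motive $\Longleftrightarrow$ each $\CH^n M$ is pure of weight $n$. \\[0.1cm]
(b)~$M$ has weights $\le \alpha$ $\Longleftrightarrow$ each $\CH^n M$ has weights
$\le n+\alpha$. \\[0.1cm]
(c)~$M$ has weights $\ge \beta$ $\Longleftrightarrow$ each $\CH^n M$ has weights
$\ge n+\beta$. \\[0.1cm]
(d)~There is an exact triangle $M' \to M \to M'' \to M'[1]$, with $M'$ of weights $< \alpha$
and $M''$ of weights $> \beta$ $\Longleftrightarrow$ no $\CH^n M$ has a weight in
$[n+\alpha,n+\beta]$.

\smallskip
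The category $\Dp(Y)$ contains all categories $\Da_\Phi(Y)$ of \cite[Thm.~4.4]{W3}. If $Y$ is a
$k$-variety, then it contains the thick sub-category generated by the Tate twists of all motives
in Theorems~\ref{square}, \ref{abel}~(a) and \ref{double}, and in Proposition~\ref{smooth}.
\end{Thm}

\begin{Proof}
The implications from left to right hold for all constructible motives, by the definition of
the weight filtration. Conservativity and the converse implications follow from
Theorems~\ref{struct} and \ref{abs}. The inclusions are Theorem~\ref{abel}~(b) and the results
quoted, since $\Dp(Y)$ is thick and stable under twists.
\end{Proof}

\begin{Rem} \label{coeff}
(a)~Let $F$ be a finite product of fields of characteristic zero. Extension of coefficients
replaces $\End(P)$ and $I(P)$ by their tensor products with $F$, and so preserves tameness.
Hence Theorem~\ref{main} holds for the thick sub-category generated by $\Dp(Y)$ among motives
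with coefficients in $F$. \\[0.1cm]
(b)~For $\BC$-varieties, the theorem holds for the Hodge realization of \cite{T} as well. Indeed,
the ideal $I$ is the same by (C), the weight filtration of the functor is that of mixed Hodge
modules, and morphisms of such modules are strict.
\end{Rem}

\begin{Rem} \label{limit}
We do not claim that $\Dp$ is stable under arbitrary inverse images. In Theorem~\ref{double},
take $V$ smooth and $\sigma = t^2$, where $t$ is a section of $L$ with smooth divisor $D$. The
fibre $X_\sigma$ consists of two copies of $V$ glued along $D$. So the stalk of $\CT(\one_V)$ at
$\sigma$ is $h_c(V - D)$. By induction on $\dim V$, these stalks and their twists generate
$DM_c(k)$.

Stability under restriction to closed points would therefore give weight conservativity for all
geometric motives. This would imply that homological and numerical equivalence agree. Indeed,
let $z: \one \to Q$ be a homologically non-trivial morphism of Chow motives. Its cone has pure
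realization. By (a), the cone would be a Chow motive, and $z$ would split.
\end{Rem}

We end with an explicit case of Theorem~\ref{main}.

\begin{Cor}
Let $V \to S$ be a projective morphism of $k$-varieties, with $V$ smooth and
$h_c(V_s) \in \Da(\kappa(s))$ for all $s \in S$. For $1 \le j \le r$, fix a closed $S$-immersion
$V \to S \times \BP_j$, where $\BP_j$ is a projective space with dual $\BP_j^\vee$. Let
\[
f: X \longto Y = S \times \BP_1^\vee \times \ldots \times \BP_r^\vee
\]
be the family of all intersections of a fibre $V_s$ with $r$ hyperplanes, one in each $\BP_j$.
Then statements (a)--(d) of Theorem~\ref{main} hold on the thick sub-category of $DM_c(Y)$
generated by the twists of $f_*\one_X$ together with all the categories $\Da_\Phi(Y)$.
\end{Cor}

\begin{Proof}
The variety $X$ is a fibre product of projective bundles over $V$, hence smooth. Two distinct
points impose independent conditions on hyperplanes. So the projection
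\[
(X \times_Y X)_s \longto V_s \times V_s
\]
is a fibre product of projective bundles over the diagonal, and also over its complement. By
localization and the projective bundle formula, $h_c((X \times_Y X)_s)$ lies in the triangulated
category generated by the twists of $h_c(V_s)$ and $h_c(V_s)^{\otimes 2}$. It is thus of Abelian
type, and Theorem~\ref{square} applies.
\end{Proof}

For $S = \Spec k$, $V = \BP^n$ and Veronese embeddings, this covers the universal complete
intersections of every multi-degree. For quintic surfaces, the generic stalk of $f_*\one_X$ is
not of Abelian type \cite[Sect.~7]{D}. In that case $f_*\one_X$ lies in none of the categories
$\Da_\Phi(Y)$.

\begin{thebibliography}{CDN}
\small

\bibitem[An]{An} G.~Ancona, \emph{Conservativity of realizations on motives of abelian type
over finite fields}, arXiv:1702.04248.

\bibitem[AK]{AK} Y.~Andr\'e, B.~Kahn, \emph{Nilpotence, radicaux et structures mono\"{\i}dales},
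Rend.\ Sem.\ Mat.\ Univ.\ Padova {\bf 108} (2002), 107--291.

\bibitem[Ay]{Ay} J.~Ayoub, \emph{Motives and algebraic cycles: a selection of conjectures and
open questions}, in: Hodge theory and $L^2$-analysis, Int.\ Press (2017).

\bibitem[BBD]{BBD} A.A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque {\bf 100} (1982).

\bibitem[BI]{BI} G.M.~Bergman, I.M.~Isaacs, \emph{Rings with fixed-point-free group actions},
Proc.\ London Math.\ Soc.\ {\bf 27} (1973), 69--87.

\bibitem[Bo1]{Bo1} M.V.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight
filtrations, spectral sequences, and complexes (for motives and in general)},
J.~$K$-Theory {\bf 6} (2010), 387--504.

\bibitem[Bo2]{Bo2} M.V.~Bondarko, \emph{Weights for relative motives; relation with mixed
complexes of sheaves}, arXiv:1007.4543.

\bibitem[Bo3]{Bo3} M.V.~Bondarko, \emph{Mixed motivic sheaves (and weights for them) exist if
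`ordinary' mixed motives do}, arXiv:1105.0420.

\bibitem[Bo4]{Bo4} M.V.~Bondarko, \emph{On morphisms killing weights and Hurewicz-type
theorems}, arXiv:1904.12853.

\bibitem[Br]{Br} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective,
th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques},
Ast\'erisque {\bf 140--141} (1986), 3--134.

\bibitem[CDN]{CDN} M.~Cavicchi, F.~D\'eglise, J.~Nagel, \emph{Motivic decompositions of families
with Tate fibers: smooth and singular cases}, arXiv:2007.11447.

\bibitem[CD1]{CD1} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed
motives}, Springer (2019).

\bibitem[CD2]{CD2} D.-C.~Cisinski, F.~D\'eglise, \emph{\'Etale motives},
Compos.\ Math.\ {\bf 152} (2016), 556--666.

\bibitem[CH]{CH} A.~Corti, M.~Hanamura, \emph{Motivic decomposition and intersection Chow
groups~I}, Duke Math.~J.\ {\bf 103} (2000), 459--522.

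\bibitem[D]{D} P.~Deligne, \emph{La conjecture de Weil pour les surfaces $K3$},
Invent.\ Math.\ {\bf 15} (1972), 206--226.

\bibitem[H]{H} D.~H\'ebert, \emph{Structure de poids \`a la Bondarko sur les motifs de
Beilinson}, Compos.\ Math.\ {\bf 147} (2011), 1447--1462.

\bibitem[J]{J} U.~Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity},
Invent.\ Math.\ {\bf 107} (1992), 447--452.

\bibitem[Ka]{Ka} N.M.~Katz, \emph{Rigid local systems}, Ann.\ of Math.\ Studies {\bf 139} (1996).

\bibitem[Ki]{Ki} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense},
Math.\ Ann.\ {\bf 331} (2005), 173--201.

\bibitem[L]{L} D.I.~Lieberman, \emph{Numerical and homological equivalence of algebraic cycles
on Hodge manifolds}, Amer.~J.\ Math.\ {\bf 90} (1968), 366--374.

\bibitem[O1]{O1} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint (2026),
github.com/openai/math.

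\bibitem[O2]{O2} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties},
preprint (2026), github.com/openai/math.

\bibitem[PL]{PL} S.~Pepin Lehalleur, \emph{Triangulated categories of relative $1$-motives},
arXiv:1512.00266.

\bibitem[S1]{S1} M.~Saito, \emph{Modules de Hodge polarisables},
Publ.\ RIMS {\bf 24} (1988), 849--995.

\bibitem[S2]{S2} M.~Saito, \emph{Mixed Hodge modules}, Publ.\ RIMS {\bf 26} (1990), 221--333.

\bibitem[Sm]{Sm} O.N.~Smirnov, \emph{Graded associative algebras and Grothendieck standard
conjectures}, Invent.\ Math.\ {\bf 128} (1997), 201--206.

\bibitem[T]{T} S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives},
arXiv:2309.11999.

\bibitem[V]{V} C.~Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for
general complete intersections}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ {\bf 46} (2013), 449--475.

\bibitem[W1]{W1} J.~Wildeshaus, \emph{On the interior motive of certain Shimura varieties: the
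case of Picard surfaces}, arXiv:1411.5930.

\bibitem[W2]{W2} J.~Wildeshaus, \emph{Intermediate extension of Chow motives of Abelian type},
arXiv:1211.5327.

\bibitem[W3]{W3} J.~Wildeshaus, \emph{Weights and conservativity}, arXiv:1509.03532
(version dated June 26, 2017).

\end{thebibliography}

\end{document}
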